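\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{A Sharp Criterion for Radial Limits of\\ Nonparametric PMC Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Omega\subset\R^2$ have a corner at $\cO$, possibly a straight one, and let $f\in C^2(\Omega)$ solve
\[
{\rm div}\left(\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}\right)=2H(\bx,f)\quad\text{in }\Omega .
\]
For $H$ locally Lipschitz and nondecreasing in its last variable, we determine exactly which corners force every bounded solution near $\cO$ to have radial limits, whatever its boundary behavior. The criterion is the convergence of a logarithmic integral. When $H$ does not depend on $f$, the criterion fails precisely when $\cO$ is a regular point for the Dirichlet problem. At a reentrant corner no bound on $f$ is needed, and bounded mean curvature alone gives radial limits in all but countably many directions.
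\end{abstract}

\section{Introduction and Statement of Main Theorems}

We study solutions of
\begin{equation}\label{PMC}
Nf={\rm div}(Tf)=2H(\cdot,f),\qquad Tf=\frac{\nabla f}{\sqrt{1+|\nabla f|^2}},
\end{equation}
near a boundary point $\cO=(0,0)$ of a domain $\Omega\subset\R^2$. We write $\bx=(x,y)=r\be(\theta)$ with $\be(\theta)=(-\sin\theta,\cos\theta)$, so that $\theta$ is measured from the positive $y$-axis. Near $\cO$, the domain is the region containing this half-axis and bounded by two $C^1$ arcs $\partial^\pm\Omega$, which leave $\cO$ in the directions $\theta=\pm\alpha$, $0<\alpha<\pi$. Let $B_\delta$ be the disk of radius $\delta$ about $\cO$ and let $\Omega_\delta=\Omega\cap B_\delta$. We always take $\delta$ so small that $\Omega_\delta$ is a Lipschitz domain, bi-Lipschitz equivalent to a circular sector. The radial limits of $f$ are
\[
Rf(\theta)=\lim_{r\downarrow0}f(r\be(\theta)),\qquad -\alpha<\theta<\alpha .
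\]
We call $\theta_0\in(-\alpha,\alpha)$ \emph{exceptional} if $f(r\be(\theta))$ has no limit in $[-\infty,\infty]$ as $(r,\theta)\to(0,\theta_0)$. If no direction is exceptional, then $Rf$ exists and is continuous on $(-\alpha,\alpha)$.

Entekhabi and Lancaster \cite[Theorem 1]{EL1} proved the following. Suppose that $\alpha>\pi/2$, that $f$ and $H(\cdot,f)$ are bounded, and that $H$ satisfies a condition which excludes ``cusp solutions'', such as real analyticity. Then $Rf$ exists and is continuous on $(-\alpha,\alpha)$. Unless it is constant, it becomes, after the removal of intervals of constancy adjacent to $\pm\alpha$, either strictly monotone, or strictly monotone in opposite senses on the two sides of an interval of constancy of length $\pi$.

We shall use two hypotheses, neither of which bounds $f$:
\begin{itemize}
\item[(B)] For each $t\in\R$, $Nf$ is bounded below on $\Omega_\delta\cap\{f>t\}$ and bounded above on $\Omega_\delta\cap\{f<t\}$.
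\item[(M)] $H(\bx,t)$ is locally Lipschitz on $\R^2\times\R$ and nondecreasing in $t$.
\end{itemize}
Condition (B) holds whenever $Nf$ is bounded. Under (M), it holds for every solution of (\ref{PMC}).

\begin{thm}\label{T1}
Let $\alpha>\pi/2$ and let $f\in C^2(\Omega_\delta)$ satisfy {\rm(B)}.
\begin{itemize}
\item[\rm(a)] For each $\alpha'<\alpha$, $f$ is bounded near $\cO$ in the sector $|\theta|\le\alpha'$.
\item[\rm(b)] At most countably many directions are exceptional. On the other directions, either $Rf$ is monotone, or there are $\alpha_L,\alpha_R\in(-\alpha,\alpha)$ with $\alpha_R\ge\alpha_L+\pi$ such that one of $\pm Rf$ is nondecreasing on $(-\alpha,\alpha_R)$ and nonincreasing on $(\alpha_L,\alpha)$.
\item[\rm(c)] If $f$ solves {\rm(\ref{PMC})} and {\rm(M)} holds, then no direction is exceptional.
\item[\rm(d)] If $f$ solves {\rm(\ref{PMC})} and $H$ is as in \cite{EL1}, then the whole conclusion of \cite[Theorem 1]{EL1} holds for $f$.
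\end{itemize}
\end{thm}

A reentrant corner is not necessary for radial limits to exist. To state the exact condition, call a nondecreasing function $\psi:[0,1]\to[0,1]$ a \emph{gauge} if $\psi(0)=0$ and
\[
\int_0^1\log\psi(s)\,ds>-\infty .
\]
For a function $k$ which is Lipschitz near $\cO$, let $y=c_k(x)$ be the curve of curvature $k$ tangent to the $x$-axis at $\cO$:
\[
c_k''=k(x,c_k)\,\bigl(1+(c_k')^2\bigr)^{3/2},\qquad c_k(0)=c_k'(0)=0 .
\]
We say that $L(k)$ holds if, for some gauge $\psi$, the domain $\Omega$ contains all points near $\cO$ with
\[
y>c_k(x)-\psi(|x|).
\]
Thus $L(k)$ always holds when $\alpha>\pi/2$ and never holds when $\alpha<\pi/2$. Set
\[
I=\{t\in\R:\ \text{neither }L(2H(\cdot,t))\text{ nor }L(-2H(\cdot,t))\text{ holds}\}.
\]
By a \emph{variational solution} in a bounded Lipschitz domain $U$ with data $\chi\in L^\infty(\partial U)$ we mean a function $f\in C^2(U)\cap W^{1,1}(U)$ which minimizes
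\[
J(f)=\int_U\sqrt{1+|Df|^2}+\int_U\int_0^{f}2H(\bx,s)\,ds\,d\bx+\int_{\partial U}|f-\chi|
\]
over $BV(U)$. Such a function solves (\ref{PMC}).

\begin{thm}\label{T2}
Let $\alpha\in(0,\pi)$ and assume {\rm(M)}.
\begin{itemize}
\item[\rm(a)] If $I$ has at most one point, then a solution of {\rm(\ref{PMC})} in $\Omega_\delta$ for which $H(\cdot,f)$ is bounded has no exceptional direction. In particular, $Rf$ exists and is continuous on $(-\alpha,\alpha)$ for every bounded solution.
\item[\rm(b)] If $I$ contains two points $t_-<t_+$, then for every sufficiently small $\delta$ there is a bounded variational solution in $\Omega_\delta$ such that, for all $\theta\in(-\alpha,\alpha)$,
\[
\liminf_{r\downarrow0}f(r\be(\theta))\le t_-<t_+\le\limsup_{r\downarrow0}f(r\be(\theta)).
\]
If $H\equiv0$ and $\Omega$ is bounded and Lipschitz, $\Omega_\delta$ may be replaced by $\Omega$.
\end{itemize}
\end{thm}

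\begin{cor}\label{C1}
Let $\Omega$ be bounded and Lipschitz. All bounded minimal graphs over $\Omega$ have radial limits at $\cO$ if and only if either $\alpha>\pi/2$, or $\alpha=\pi/2$ and the boundary curve $y=\varphi(x)$ satisfies, for some $\delta>0$,
\[
\varphi(x)<0\ \text{ for }0<|x|\le\delta,\qquad
\int_0^\delta\log\Bigl(\min_{s\le|x|\le\delta}|\varphi(x)|\Bigr)\,ds>-\infty .
\]
\end{cor}

This is the case $H\equiv0$ of Theorem \ref{T2}. For $\varphi(x)=-\exp(-|x|^{-p})$, $p>0$, the condition is $p<1$.

The same criterion is a test of Wiener type. Call $\cO$ \emph{regular} for $U$ if every variational solution in $U$ whose data $\chi$ are continuous at $\cO$ tends to $\chi(\cO)$ at $\cO$.

\begin{thm}\label{T3}
Let $H=H(\bx)$ be locally Lipschitz and let $\delta$ be sufficiently small. Then $\cO$ is regular for $\Omega_\delta$ if and only if neither $L(2H)$ nor $L(-2H)$ holds.
\end{thm}

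Radial limits were first studied under Dirichlet or contact angle conditions \cite{Lan85,ElL,LS1}. Lancaster conjectured in \cite{Lan87} that bounded minimal graphs have them regardless of boundary conditions, and disproved this in \cite{Lan89}. Corollary \ref{C1} identifies the corners at which the conjecture is true.

The closest results after \cite{EL1} are also due to Entekhabi and Lancaster. They concern $H=H(\bx)$ and $C^{2,\lambda}$ boundaries, whose curvature $\kappa$ is counted positive at convex points. Radial limits are obtained in \cite{EL2} when $\kappa<-2|H|$, and when $H\equiv0$ and $\kappa\le-C|\bx|^\lambda$ with $\lambda<1$. They are obtained in \cite{EL3} for variational solutions when $\kappa(\cO)<2|H(\cO)|$ and $H$ does not change sign. In all these cases our criterion holds with a power gauge. Under concavity assumptions those papers also obtain limits along the boundary, which we do not consider. It is asked in \cite{EL3} whether radial limits always exist at a convex corner whose sides have curvature less than $2|H|$. Theorem \ref{T2}(b) shows that they do not. Cusp solutions are discussed in \cite{LS1,LS2}, and Echart and Lancaster \cite{EcL} excluded them for a class of $C^{1,\beta}$ functions $H$. Related to Theorem \ref{T3} are the examples of discontinuous traces in \cite{Sim,Wil} and the analysis of real-analytic data in \cite{DDF}.

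Several of our tools are borrowed. Interior estimates at nonconvex boundary points go back to Finn \cite{Finn}, and the observation that a one-sided estimate can suffice for radial limits is from \cite{EL3}. Viewing the surface as a graph over a vertical plane is standard in the study of traces (see \cite{DDF} and its references). The conjugate function is used as in \cite{JS}, and the gliding hump construction is that of \cite{Lan89,LS1}. The main new steps are the two barrier constructions, Claims \ref{upper} and \ref{lower}. A study of level curves replaces the conformal parametrization of \cite{EL1}.

\medskip
\noindent{\bf Remark 1:} {\it Exceptional directions can occur in Theorem \ref{T1} even when $f$ is bounded and $H\in C^\infty(\R^3)$. Let $\zeta:\R\to\R$ be smooth and onto, with $\zeta=0$ on $[-1,1]$ and $\zeta'>0$ elsewhere. The smooth surface
\[
y=\zeta(z)+e^{-1/x^2}\bigl(z-\sin(1/x)\bigr)
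\]
is a smooth graph $z=f(x,y)$ over $\R^2\setminus\{\cO\}$, and $f$ is bounded near $\cO$. Its mean curvature is a smooth function of $(x,z)$, but $f(x,0)=\sin(1/x)$.}

\medskip
\noindent{\bf Remark 2:} {\it If $\partial\Omega$ is $C^2$, then $L(k)$ holds when $\kappa(\cO)<k(\cO)$ and fails when $\kappa(\cO)>k(\cO)$. So all bounded solutions near $\cO$ of the capillary equation $Nf=f$ have radial limits if and only if $\kappa(\cO)\le0$.}

\section{Proof of Theorem \ref{T1}}

The claims in this section are stated for use in Theorem \ref{T2} as well.

Our barriers are surfaces $y=g(x,z)$ with $g_z<0$. Such a surface is also a graph $z=b(x,y)$, and locally $\{y\le g\}=\{z\le b\}$. Hence $Nb=Ng$ at corresponding points, where $Ng$ is computed in the variables $(x,z)$.

\begin{claim}\label{pert}
Let $k$ be Lipschitz near $\cO$, $c=c_k$ and $K\ge1$. There is $\tau\in(0,1)$ such that, at any point where a $C^2$ function $v(x,z)$ satisfies $|x|\le\tau$, $|v|+|Dv|\le\tau$ and
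\begin{equation}\label{robust}
0<|D^2v|+|Dv|+|v|/\tau\le K|\Delta v|,
\end{equation}
the number $N(c+v)-k(x,c+v)$ is nonzero and has the sign of $\Delta v$.
\end{claim}

\begin{proof}
We have $Ng=A^{ij}(Dg)g_{ij}$, where $A$ is smooth, $A(0)$ is the identity and $DA(0)=0$. Also $Nc=k(x,c)$ and $|c'|\le C\tau$. Therefore
\[
|N(c+v)-k(x,c+v)-\Delta v|\le C\tau(|D^2v|+|Dv|)+C|v|\le CK\tau|\Delta v|,
\]
with $C$ depending only on $k$. Take $CK\tau<1$.
\end{proof}

Inequality (\ref{robust}) is preserved under sums of functions whose Laplacians have the same sign. Each summand used below satisfies it with an absolute constant $K$, which we regard as fixed.

\begin{claim}\label{upper}
Let $k$ be Lipschitz near $\cO$, let $c=c_k$, let $\psi$ be a gauge, and set $F=\{y\le c(x)-\psi(|x|)\}$. For each $\eps>0$ there is $r>0$ with the following property. Suppose that $D\subset B_r$ is open, $f\in C^2(D)$, $Nf\ge k$ on $\{f>t\}$, and $\limsup f\le t$ at each point of $\partial D\setminus F$. Then $f\le t+\eps$ on $D\cap\{y>c(x)\}$.
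\end{claim}

\begin{proof}
Put $s_j=2^{-j}$, $m_j=s_j\psi(s_{j+1})$ and $h_j=2s_j\log(40/m_{j+1})$. Then $m_{j+1}\le m_j/2$, and $\sum h_j<\infty$ because $\psi$ is a gauge. Choose $i$ so large that $\sum_{j\ge i}h_j<\eps/2$ and $s_i$ is small compared with $\tau$. Let $z_i=t+\eps/2$ and $z_{j+1}=z_j+h_j$. We show that for all $j\ge i$
\begin{equation}\label{parab}
y-c(x)\le m_j(s_j^2-x^2)\quad\text{on }\{f\ge z_j\}.
\end{equation}
The claim follows on letting $j\to\infty$. We choose $r$ so that the inequality for $j=i$ holds throughout $B_r$.

Assume (\ref{parab}) for $j$ and write $s=s_j$. Where $|x|\ge2s$ and $f\ge z_j$, we have
\begin{equation}\label{side}
y-c(x)\le-\tfrac34m_jx^2\le-m_{j+1}x^2 .
\end{equation}
So we need only consider $E=\{\bx\in D:|x|\le2s,\ f\ge z_j\}$. Let $v=v_1+v_2$, where
\[
v_1=m_{j+1}\bigl(s^2/8-x^2\bigr),\qquad v_2=m_j(5s^2-x^2)e^{-(z-z_j)/(2s)},
\]
and suppose that
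\[
\mu=\sup_E\frac{y-c(x)-v(x,f(x,y))}{5s^2-x^2}>0 .
\]
By (\ref{parab}), $\mu\le3m_j$. The quotient is nonpositive where $f=z_j$, by (\ref{parab}), and where $|x|=2s$, by (\ref{side}).

A limit point of $E$ on $\partial D$ belongs to $F$, since $z_j>t$. Moreover $v\ge v_1\ge-\psi(|x|)$ for $|x|\le2s$, because $v_1\ge0$ when $|x|\le s/4$ and $v_1\ge-m_{j+1}\ge-\psi(s/4)$ otherwise. As $v_1$ is continuous, the quotient has nonpositive upper limit at such a point. Thus $\mu$ is attained at a point $\bx_0\in D$ with $|x|<2s$ and $f>z_j$.

The surface $y=c+v+\mu(5s^2-x^2)$ is then the graph of a function $b$ which touches $f$ from above at $\bx_0$. Each of $v_1$, $v_2$ and $\mu(5s^2-x^2)$ has negative Laplacian and satisfies (\ref{robust}); for $v_2$, note that $\Delta v_2\le-\frac34m_je^{-(z-z_j)/(2s)}$. Claim \ref{pert} gives $Nf\le Nb<k$ at $\bx_0$, a contradiction.

Hence $y-c\le v$ on $E$. For $z\ge z_{j+1}$ we have $v_2\le m_{j+1}s^2/8$, and (\ref{parab}) follows for $j+1$.
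\end{proof}

We can now prove (a). Fix $\theta_0$ with $|\theta_0|<\alpha-\pi/2$, and rotate the coordinates so that $\be(\theta_0)$ points along the positive $y$-axis. Let $k\le0$ be a constant lower bound for $Nf$ on $\{f>0\}$, and let $\psi(s)=s^2$. For small $r$, the set $D=B_r\cap\{y>c_k(x)-x^2\}$ satisfies $\overline D\setminus\{\cO\}\subset\Omega_\delta$. Claim \ref{upper}, with $\eps=1$ and $t=\max_{\overline D\cap\partial B_r}|f|$, bounds $f$ from above on $B_r\cap\{y>0\}$. The same argument applies to $-f$. Finitely many such half-disks cover the sector $|\theta|\le\alpha'$ near $\cO$, which proves (a).

\medskip
In Claims \ref{excursion}--\ref{limits}, $\alpha\in(0,\pi)$ is arbitrary, $U=\Omega_\delta$, and we assume only that $f\in C^2(U)$ and $|Nf|\le\Lambda$.

Multiply $Nf$ by the truncation of $f$ at $\pm M$ and integrate by parts over subdomains of bounded perimeter which exhaust $U$. This gives $\int_{\{|f|<M\}}Tf\cdot\nabla f<\infty$. Since $|\nabla f|(1-|Tf|)\le1$, we obtain
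\[
\int_{\{|f|<M\}}|\nabla f|<\infty,\qquad \int_U|\nabla f|\,(1-|Tf|)\,|\bx|^{-3/2}<\infty .
\]
By Sard's theorem and the coarea formula, almost every $t$ is \emph{good}, in the sense that it is a regular value of $f$, the set $\{f=t\}$ has finite length, and
\begin{equation}\label{good}
\int_{\{f=t\}}(1-|Tf|)\,|\bx|^{-3/2}\,ds<\infty .
\end{equation}
Each component of a good level set is a closed curve or an arc whose ends converge to points of $\partial U$. Only finitely many components are longer than a given positive number. We orient them by $(\nabla f)^\perp$, where $\perp$ denotes clockwise rotation by $\pi/2$. Constants may now depend on the good level under consideration.

Let $P$ be the Newtonian potential of $1_U\,Nf$, minus a linear function chosen so that $\nabla P(\cO)=0$. Then $\nabla P$ is continuous and $|\nabla P|\le C|\bx|^{1/2}$ in $U$. The field $Tf-\nabla P$ is divergence free. So there is a function $u\in C^1(U)$, Lipschitz on $\overline U$, with $\nabla u=(Tf-\nabla P)^\perp$ and $u(\cO)=0$. For points $X,Z$ write $R=\max\{|X|,|Z|\}$. If the segment $XZ$ lies in $U\cup\{\cO\}$, then
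\begin{equation}\label{chord}
|u(Z)-u(X)|\le|Z-X|+CR^{3/2}.
\end{equation}

Consider a level arc of length $\ell$, oriented from $X$ to $Z$, where an endpoint may be $\cO$. Let $R'$ be the maximum of $|\bx|$ on it. Along the arc $du/ds\ge|Tf|-C|\bx|^{1/2}$, so (\ref{good}) gives
\[
\bigl(1-C(R')^{1/2}\bigr)\ell\le u(Z)-u(X)+C(R')^{3/2}.
\]
Here $\ell\ge R'-R$ and $|u(Z)-u(X)|\le CR$. It follows that, if $R'$ is small,
\begin{equation}\label{length}
R'\le CR\qquad\text{and}\qquad\ell\le u(Z)-u(X)+CR^{3/2}.
\end{equation}
Thus level arcs nearly minimize length, and we can use the dyadic argument familiar for almost minimal curves.

\begin{claim}\label{excursion}
Let $t$ be good, $0<\eps<\pi/2$ and $|\theta_0|+\eps<\alpha$. There is $r>0$ such that, if an arc of level $t$ lies in $B_r$ and has both endpoints on the ray $\{s\be(\theta_0):s\ge0\}$, then $|\theta-\theta_0|<\eps$ along the arc.
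\end{claim}

\begin{proof}
Name the endpoints so that $|X|\le|Z|$, and traverse the arc from $X$ to $Z$. By (\ref{length}), $Z\ne\cO$. Suppose the claim fails, and let $Y_0$ be the last point with $|\theta-\theta_0|=\eps$. Both $X$ and the part of the arc after $Y_0$ lie in the convex sector $|\theta-\theta_0|\le\eps$, which near $\cO$ is contained in $U\cup\{\cO\}$.

Set $d=|Y_0-X|$, so that $d>0$ and $d\ge|X|\sin\eps$. Let $Y_i$ be the first point after $Y_0$ at distance $2^id$ from $X$, for as long as there is one, say for $i<n$. Let $Y_n=Z$. Then $|X|,|Y_{i+1}|\le C2^id$, where $C$ now depends on $\eps$. By (\ref{chord}) and (\ref{length}),
\[
|X-Y_i|+|Y_i-Y_{i+1}|\le|X-Y_{i+1}|+C(2^id)^{3/2},\qquad0\le i<n .
\]
In particular $Z\ne X$ if $r$ is small. Let $\omega_i$ be the angle at $X$ between $Y_i$ and $Y_{i+1}$. Since $|X-Y_{i+1}|\le|X-Y_i|\cos\omega_i+|Y_i-Y_{i+1}|$, we get $1-\cos\omega_i\le C(2^id)^{1/2}$. As $2^{n-1}d\le2r$, this gives $\sum\omega_i\le Cr^{1/4}$.

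But $Z-X$ has direction $\be(\theta_0)$, and $Y_0-X$ makes an angle of at least $\eps$ with this direction. This is a contradiction for small $r$.
\end{proof}

Call a good level $t$ \emph{separating} if every neighborhood of $\cO$ contains a component of $\{f=t\}$ which joins $\partial^-\Omega\setminus\{\cO\}$ to $\partial^+\Omega\setminus\{\cO\}$. Call the other good levels \emph{admissible}.

\begin{claim}\label{arcs}
Along an arc of a good level which ends at $\cO$, the angle $\theta$ has a limit, which we call the direction of the arc. If $t$ is admissible and $\alpha'<\alpha$, then near $\cO$ the set $\{f=t,\ |\theta|\le\alpha'\}$ is covered by closed level curves and finitely many level arcs ending at $\cO$.
\end{claim}

\begin{proof}
If $\theta$ had no limit, any $\theta_0$ strictly between its lower and upper limits would contradict Claim \ref{excursion} for small $\eps$.

Suppose the second assertion fails. Then infinitely many distinct nonclosed components meet the sector $|\theta|\le\alpha'$, at points tending to $\cO$. Their lengths tend to zero, so they shrink to $\cO$. By (\ref{length}), a small one cannot have both ends at $\cO$.

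Let $\eps=(\alpha-\alpha')/3$. Suppose a small one has one end on $\partial^+\Omega\setminus\{\cO\}$ and the other on $\partial^+\Omega$ or at $\cO$. Then it has a subarc which meets $|\theta|\le\alpha'$ and has both endpoints on the closed ray $\theta=\alpha-2\eps$. Claim \ref{excursion} excludes this, and the same holds for $\partial^-\Omega$. So $t$ is separating, a contradiction.
\end{proof}

\begin{claim}\label{limits}
Suppose that only finitely many levels are separating. Then the conclusions of Theorem \ref{T1}{\rm(b)} and {\rm(c)} hold in $U$, with limits in $[-\infty,\infty]$.
\end{claim}

\begin{proof}
Almost every level is admissible. For $\theta_0\in(-\alpha,\alpha)$, let $Q(\theta_0)$ be the open interval between the lower and upper limits of $f(r\be(\theta))$ as $(r,\theta)\to(0,\theta_0)$. It is nonempty exactly when $\theta_0$ is exceptional.

\smallskip
\emph{Step 1: countability.} We show that for each admissible $t\in Q(\theta_0)$, an arc of level $t$ ends at $\cO$ with direction $\theta_0$. Choose $\eta>0$ and points $X_n,X_n'\to\cO$, with angles tending to $\theta_0$, such that $f(X_n)<t-\eta$ and $f(X_n')>t+\eta$. After a small perturbation, the segment $X_nX_n'$ crosses $\{f=t\}$ transversally, an odd number of times.

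The closed level curves which meet this segment have diameters tending to zero uniformly as $n\to\infty$. Comparison with spherical caps of a fixed radius less than $2/\Lambda$ shows that $|f-t|<\eta$ inside them for large $n$. They therefore enclose neither $X_n$ nor $X_n'$, and each is crossed an even number of times. So the segment meets one of the finitely many arcs of Claim \ref{arcs}. An arc which is met for infinitely many $n$ has direction $\theta_0$.

If uncountably many directions were exceptional, then uncountably many of the intervals $Q(\theta)$ would contain a common interval with rational endpoints, and hence a common admissible level. This is impossible, since that level set has only countably many components.

\smallskip
\emph{Step 2: monotonicity.} Call $\theta\in(-\alpha,\alpha)$ \emph{positive} if $u(r\be(\theta))/r\to1$ as $r\downarrow0$, and \emph{negative} if $u(r\be(\theta))/r\to-1$. Suppose a level arc ends at $\cO$ with direction $\theta\in(-\alpha,\alpha)$. By (\ref{chord}), (\ref{length}) and the Lipschitz continuity of $u$, $\theta$ is positive if the arc is oriented away from $\cO$, and negative otherwise.

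Let $\theta_1<\theta_2$ be nonexceptional with $Rf(\theta_1)<Rf(\theta_2)$, and take an admissible $t$ between these values. Near $\cO$ the level set misses the rays $\theta_1$ and $\theta_2$. For almost every small $r$ it crosses $\{r\be(\theta):\theta_1\le\theta\le\theta_2\}$ transversally, with one more outward than inward crossing. The closed curves involved lie between the two rays and contribute zero to this count. An arc ending at $\cO$ between the rays contributes $1$ if it is oriented away from $\cO$, and $-1$ otherwise. Thus $[\theta_1,\theta_2]$ contains a positive direction. In the same way, it contains a negative direction if $Rf(\theta_1)>Rf(\theta_2)$.

So $Rf$ is monotone unless directions of both kinds occur. By (\ref{chord}), a positive and a negative direction differ by at least $\pi$. Since $2\alpha<2\pi$, all directions of one kind then precede all directions of the other. Let $\alpha_L$ be the supremum of the former and $\alpha_R$ the infimum of the latter. This gives (b).

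\smallskip
\emph{Step 3: no exceptional direction under {\rm(M)}.} Suppose $\theta_0$ is exceptional. Choose nonexceptional $\theta_1<\theta_0<\theta_2$ and an interval $[t_0-2d,t_0+2d]\subset Q(\theta_0)$, $d>0$, containing neither $Rf(\theta_1)$ nor $Rf(\theta_2)$. Write $\rho=|\bx|$, and for $|t-t_0|\le d$ set
\[
D_t=\{\theta_1<\theta<\theta_2,\ 0<\rho<r,\ |f-t|<d\}.
\]
For small $r$, independent of $t$, the closure of $D_t$ meets the rays $\theta_1,\theta_2$ only at $\cO$.

Let $\Delta_S$ be the Laplacian of the graph of $f$, let ${\rm II}$ be its second fundamental form, and let $\nu=(1+|\nabla f|^2)^{-1/2}$. Since $Nf$ is locally Lipschitz, $f\in W^{3,p}_{\rm loc}$ for all $p<\infty$. The Jacobi equation and (M) give, almost everywhere in $D_t$,
\[
\Delta_S\nu=-|{\rm II}|^2\nu-\nu^2\,\nabla(Nf)\cdot\nabla f\le C\nu^2|\nabla f|\le C\nu .
\]
The Laplacian of the position vector has length $|Nf|\le\Lambda$, and $\rho$ is convex on $\R^3$. Hence, in $D_t$,
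\[
\Delta_S\rho\ge-\Lambda,\qquad\Delta_S\rho^2\ge2-2\Lambda\rho,\qquad\Delta_S(f-t)^2\le2+2\Lambda d .
\]
Let $w=\rho+A\rho^2-(f-t)^2$. Choose $A$ large and then $r$ small, so that $\Delta_Sw\ge1$ and $Cw<1$ in $D_t$, and $r+Ar^2<d^2$. Then choose $\eps>0$ so that $\eps(r+Ar^2)\le\nu$ on the compact arc $\rho=r$, $\theta_1\le\theta\le\theta_2$.

The function $\eps w-\nu$ has nonpositive upper limit at every point of $\partial D_t$, including $\cO$. Where it is positive, its Laplacian is at least $\eps(1-Cw)>0$. By the maximum principle, $\nu\ge\eps w$ in $D_t$. Taking $t=f(\bx)$, we find that
\[
|\nabla f|\le\frac1{\eps\rho}\quad\text{wherever }|f-t_0|\le d,\ \ \theta_1<\theta<\theta_2,\ \ \rho<r .
\]
Take admissible levels $t'<t''$ in $(t_0-d,t_0+d)$. By Step 1, each small circle about $\cO$ contains points of these two levels, whose angles tend to $\theta_0$ as the radius tends to zero. The gradient bound forces these angles to differ by at least $\eps(t''-t')$, a contradiction.
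\end{proof}

We return to the hypotheses of Theorem \ref{T1}. Let $\pi/2<\alpha'<\alpha$, and let $U$ be a small circular sector $|\theta|<\alpha'$. By (a) and (B), both $f$ and $Nf$ are bounded in $U$, say $|Nf|\le\Lambda$.

Suppose $t<t'$ are separating levels for $U$. Let $D$ be the region which a small separating arc of level $t$ cuts off at $\cO$. Apply Claim \ref{upper} with $k=-\Lambda$, $\psi(s)=s^2$ and $\eps<t'-t$; near $\cO$ the sides of $U$ lie in $F$. We get $f<t'$ on the positive $y$-axis near $\cO$. But the separating arcs of level $t'$ meet this half-axis arbitrarily near $\cO$.

So there is at most one separating level, and Claim \ref{limits} gives (b) and (c) on $(-\alpha',\alpha')$. In case (d), \cite[Theorem 1]{EL1} applies in $U$. Letting $\alpha'\uparrow\alpha$ completes the proof. \qed

\section{Proof of Theorem \ref{T2}}

For (a), suppose that $t'<t<t''$ are separating levels. By (M), $Nf\ge2H(\cdot,t)$ on $\{f>t\}$. If $L(2H(\cdot,t))$ holds, then near $\cO$ the boundary of $\Omega$ lies in the corresponding set $F$ of Claim \ref{upper}. As at the end of the last section, we get $f<t''$ on the positive $y$-axis near $\cO$, which is impossible. The same argument for $-f$ and the level $t'$ excludes $L(-2H(\cdot,t))$. Thus $t\in I$. So at most three levels are separating, and Claim \ref{limits} proves (a).

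\medskip
For (b), we first make $H$ bounded and globally Lipschitz by composing it with the nearest point projection onto $\overline{B_1}\times[t_--1,t_++1]$. This preserves (M) and the fact that $t_\pm\in I$. Let $U=\Omega_\delta$, where $2\delta(1+\sup|H|)<1$. Then $\int_E2|H(\cdot,0)|\le\frac12{\rm Per}(E)$ for all $E\subset U$. When $H\equiv0$, we may instead take $U=\Omega$ if $\Omega$ is bounded and Lipschitz.

We use two standard facts about such $H$ and $U$. A variational solution exists for every $\chi\in L^\infty(\partial U)$ (\cite{Ger}; for $H\equiv0$ see also \cite[Chapter 14]{Giu}). A uniformly bounded family of solutions of (\ref{PMC}) is precompact in $C^2_{\rm loc}(U)$, by the interior gradient estimate \cite{LU} and elliptic regularity. Note also that two variational solutions with the same data differ by a constant, because $J$ is convex and the area integrand is strictly convex.

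The next claim is a form of the usual comparison principle.

\begin{claim}\label{compare}
Let $f$ be a variational solution with data $\chi$, let $V$ be bounded and open, and let $b\in W^{1,1}(V)$. Suppose that $b$ is $C^2$ near each point of $\overline V$, apart from finitely many points outside $U$, and that $Nb$ is bounded and $Nb>2H(\cdot,b)$ in $V$. If $b\le f$ on $U\cap\partial V$ and $b\le\chi$ almost everywhere on $\partial U\cap\overline V$, then $b\le f$ in $U\cap V$.
\end{claim}

\begin{proof}
Let $w=\min\{(b-f)^+,1\}$ in $U\cap V$ and $w=0$ in $U\setminus V$, so that $w\in W^{1,1}(U)$. At almost every boundary point where the trace of $w$ is positive, $f+w\le b\le\chi$. Almost everywhere on $\{\nabla w\ne0\}$ we have $\nabla(f+w)=\nabla b$. Convexity of the area integrand, (M) and the divergence theorem give
\begin{align*}
0\le J(f+w)-J(f)&\le\int_{U\cap V}\bigl(Tb\cdot\nabla w+2H(\cdot,b)w\bigr)-\int_{\partial U}w\\
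&\le\int_{U\cap V}\bigl(2H(\cdot,b)-Nb\bigr)w .
\end{align*}
In the last step, the finitely many singular points are removed by cutoff functions whose gradients tend to zero in $L^1$; this is possible since $|w\,Tb|\le1$. Hence $w=0$.
\end{proof}

Comparing $\pm f$ with hemispheres of radius $2\delta$, we see that
\begin{equation}\label{bound}
\inf\chi-1\le f\le\sup\chi+1 .
\end{equation}
In particular, if the data lie in $[t_-,t_+]$, then $f$ solves (\ref{PMC}) for the original $H$. When $H\equiv0$ and $U=\Omega$, larger hemispheres give (\ref{bound}) with $1$ replaced by a constant depending on $\Omega$.

\begin{claim}\label{lower}
Suppose that $L(2H(\cdot,t))$ fails. If $f$ is a variational solution whose data satisfy $\liminf_{\bx\to\cO}\chi\ge t$, then $\liminf_{\bx\to\cO}f\ge t$.
\end{claim}

\begin{proof}
Let $k=2H(\cdot,t)$ and $c=c_k$. Necessarily $\alpha\le\pi/2$. If $\alpha=\pi/2$, let $y=\varphi(x)$ describe $\partial\Omega$ near $\cO$; if $\alpha<\pi/2$, put $\varphi=c$. In both cases $U\subset\{y>\varphi(x)\}$ near $\cO$, and $\gamma=c-\varphi$ is $C^1$ with $\gamma(0)=\gamma'(0)=0$.

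No gauge satisfies $\psi(|x|)\le\gamma(x)$ near $0$. The minimum of two gauges is a gauge. So after a reflection we may assume that no gauge satisfies $\psi(x)\le\gamma(x)$ for all small $x>0$. Fix $d>0$ and put $M=t-d$, so that $\chi\ge M$ near $\cO$. We shall show that $f\ge M-d$ near $\cO$.

\smallskip
\emph{Step 1: choice of scales.} For small $x>0$ let
\[
h(x)=\min\left\{\frac d{2x},\ \log\frac x{2\gamma^+(x)}\right\},
\]
where the logarithm is $+\infty$ if $\gamma(x)\le0$. This function is continuous and tends to $\infty$ as $x\downarrow0$. It has no integrable nonincreasing majorant $m$ near $0$. Indeed, such an $m$ would satisfy $xm(x)\to0$. Then $\gamma(x)\ge\frac x2e^{-m(x)}$ for small $x$, and the right side agrees near $0$ with a gauge.

Let $h_i$ be the maximum of $h$ on $[2^{-i-1},2^{-i}]$, for large $i$. Since $\sum h_i1_{(0,2^{-i}]}$ is a nonincreasing majorant of $h$, we have $\sum2^{-i}h_i=\infty$. Take maximum points $q$, with $i$ restricted to a suitable residue class modulo $3$. They decrease by a factor of at least $4$ at each step, and $\sum qh(q)=\infty$.

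Go through these points in order, keeping the first, and keeping a later one only if $h$ there is at least twice its value at the last point kept. The points discarded after a kept point $q$, and before the next, contribute at most $qh(q)$ to the sum. So the kept points $q_0>q_1>\cdots$, with $\lambda_j=h(q_j)$ and $a_j=e^{-\lambda_j}$, satisfy
\begin{equation}\label{scales}
\begin{gathered}
q_{j+1}\le q_j/4,\qquad\lambda_{j+1}\ge2\lambda_j,\qquad\sum q_j\lambda_j=\infty,\\
\lambda_j\le d/(2q_j),\qquad\gamma(q_j)\le a_jq_j/2 .
\end{gathered}
\end{equation}

Fix $\beta\in(0,1)$ small compared with the number $\tau$ of Claim \ref{pert}. After dropping finitely many terms, we may assume that $q_0$ is as small as we need, that $\lambda_0\ge8$ and $a_0\le\beta/8$, and that $|\gamma'|\le\beta/8$ on $[-q_0,q_0]$. Define
\[
z_1=\min\{\inf f,\ M-2d\},\qquad z_{j+1}=\min\{z_j+q_j\lambda_j/20,\ M-d\}.
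\]
By (\ref{scales}), $z_{n+1}=M-d$ for some $n$. Since $\gamma'(0)=0$, we can then choose $p\in(-q_n,0)$ with $|\gamma(p)|\le a_n|p|/2$. Put $\xi=x-p$ and $w_j=q_j-p$. Then $q_j\le w_j\le2q_j$ for $j\le n$, and $w_{j+1}\le w_j/2$ for $j<n$.

\smallskip
\emph{Step 2: the barriers.} For $1\le j\le n$, $0\le\xi\le w_j$ and $z_j\le z\le M$, let $\sigma=(\xi/w_j)(1-\xi/w_j)$ and $g_j=c+v_1+v_2+v_3$, where
\begin{align*}
v_1&=-\gamma(p)-a_j(\xi-\xi^2),\\
v_2&=a_{j-1}w_j\,e^{-5(z-z_j)/w_j}\,(\sigma+2\sigma^2),\\
v_3&=-\beta w_j\,e^{(z-M)/w_j}\,\sigma .
\end{align*}
Their Laplacians are, respectively,
\[
2a_j,\qquad\frac{a_{j-1}}{w_j}e^{-5(z-z_j)/w_j}(2+\sigma+50\sigma^2),\qquad\frac\beta{w_j}e^{(z-M)/w_j}(2-\sigma).
\]
These are positive, and each $v_i$ satisfies (\ref{robust}); for $v_1$ we use $|\gamma(p)|\le a_jw_j$ and $w_j\le\tau$. Also $|v_i|+|Dv_i|\le C\beta$ with $C$ absolute. By Claim \ref{pert}, $Ng_j>k(x,g_j)$.

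Since $\partial_zg_j<0$ for $p<x<q_j$, the surface $y=g_j(x,z)$ is the graph of a function $b_j$ over the lens
\[
V_j=\{p<x<q_j,\ \ g_j(x,M)<y<g_j(x,z_j)\}.
\]
This graph has finite area and bounded mean curvature, and $b_j$ is $C^2$ near every point of $\overline{V_j}$ except the two vertices. We have $z_j\le b_j\le M$ and $Nb_j>2H(\cdot,t)\ge2H(\cdot,b_j)$.

We check that the closed lower arc of $V_j$ lies outside $U$. The function $\gamma+v_1$ vanishes at $\xi=0$. At $\xi=w_j$ it is at most $a_jw_j/2-a_jw_j(1-w_j)\le0$. Its Lipschitz constant is at most $\beta/4$. Hence
\[
\gamma+v_1\le\tfrac\beta4\min\{\xi,w_j-\xi\}\le\tfrac\beta2w_j\sigma .
\]
Since $\sigma+2\sigma^2\le\frac32\sigma$, we have $v_2+v_3\le-\frac\beta2w_j\sigma$ at $z=M$. Thus $g_j(x,M)\le c-\gamma=\varphi$, as required.

Claim \ref{compare} now shows that if $f\ge z_j$ on the part of the upper arc of $V_j$ in $U$, then $f\ge b_j$ in $U\cap V_j$.

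\smallskip
\emph{Step 3: iteration.} By (\ref{scales}),
\[
a_{j-1}e^{-5(z_{j+1}-z_j)/w_j}\ge e^{-\lambda_j/2-\lambda_j/4}\ge6a_j,\qquad
\beta e^{(z_{j+1}-M)/w_j}\le e^{-d/(2q_j)}\le a_j .
\]
For $0\le\xi\le w_j/2$ we have $w_j\sigma\ge\xi/2$, and therefore
\begin{equation}\label{advance}
g_j(x,z_{j+1})\ge c(x)-\gamma(p)+\tfrac32a_j\xi .
\end{equation}
For $j<n$, the definition of $g_{j+1}$ gives $g_{j+1}(x,z_{j+1})\le c(x)-\gamma(p)+\frac32a_j\xi$. So the points of $U$ on the upper arc of $V_{j+1}$ belong to $V_j$, and $b_j\ge z_{j+1}$ at those points. Since $f\ge z_1$ everywhere, induction gives $f\ge b_j$ in $U\cap V_j$ for all $j\le n$.

At $x=0$ we have $0<\xi=|p|<w_n/2$, and (\ref{advance}) yields $g_n(0,z_{n+1})\ge a_n|p|>0$. Hence all points of $U$ sufficiently near $\cO$ lie in $V_n$ and satisfy $f\ge b_n\ge z_{n+1}=t-2d$. Since $d$ was arbitrary, the claim follows.
\end{proof}

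The function $-f$ is a variational solution for $-H(\bx,-t)$, which also satisfies (M). Applying Claim \ref{lower} to both $f$ and $-f$, we obtain
\begin{equation}\label{attain}
\lim_{\bx\to\cO}f(\bx)=t\qquad\text{whenever}\qquad\lim_{\bx\to\cO}\chi(\bx)=t\in I .
\end{equation}

We finish with the gliding hump construction. Let $t_n=t_+$ for odd $n$ and $t_n=t_-$ for even $n$. Start with $\chi_1\equiv t_1$ and a small $\eps_1>0$. Suppose $\chi_n$ takes only the values $t_\pm$ and equals $t_n$ on $\partial U\cap B_{\eps_n}$. By (\ref{attain}), every variational solution with these data tends to $t_n$ at $\cO$, so there is just one, $f_n$. Choose $r_n<\eps_n$ so small that the compact arc
\[
\Gamma_n=\{r_n\be(\theta):|\theta|\le(1-1/n)\alpha\}
\]
lies in $U$ and $|f_n-t_n|<1/n$ on $\Gamma_n$.

There is $\eps_{n+1}\in(0,r_n/2)$ such that $|f-t_n|<1/n$ on $\Gamma_n$ for every variational solution $f$ whose data take the values $t_\pm$ and agree with $\chi_n$ outside $B_{\eps_{n+1}}$. Otherwise there would be solutions violating this inequality whose data tend to $\chi_n$ in $L^1(\partial U)$. By (\ref{bound}), a subsequence would converge boundedly and in $C^2_{\rm loc}(U)$. The functional $J$ is lower semicontinuous under this convergence, and a change of data changes $J$ by at most the $L^1$ norm of that change. So the limit would be a variational solution with data $\chi_n$, that is, $f_n$. This is a contradiction.

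Let $\chi_{n+1}=t_{n+1}$ on $\partial U\cap B_{\eps_{n+1}}$ and $\chi_{n+1}=\chi_n$ elsewhere. The $\chi_n$ converge on $\partial U\setminus\{\cO\}$ to a function $\chi$ which agrees with each $\chi_n$ outside $B_{\eps_{n+1}}$. A variational solution $f$ with data $\chi$ is bounded and satisfies $|f-t_n|<1/n$ on $\Gamma_n$ for all $n$. This proves (b). \qed

\section{Proof of Theorem \ref{T3}}

Since $H$ does not depend on $t$, the set $I$ is either $\R$ or empty, and the restriction on $\delta$ in the last section does not depend on the data. If neither $L(2H)$ nor $L(-2H)$ holds, then $I=\R$, and (\ref{attain}) says that $\cO$ is regular.

Conversely, suppose $\cO$ is regular. The gliding hump construction used the assumption $t_\pm\in I$ only to ensure that $f_n$ tends to $t_n$ at $\cO$. It can therefore be carried out with $t_\pm=\pm1$, and it gives a bounded solution without radial limits. By Theorem \ref{T2}(a), $I$ is not empty, so neither $L(2H)$ nor $L(-2H)$ holds. \qed

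\begin{thebibliography}{99}

\bibitem{DDF} C. De Lellis, G. De Philippis and A. Figalli, \emph{Sharp boundary regularity for planar minimal graphs with analytic Dirichlet data}, arXiv:2611.24120.

\bibitem{EcL} A. K. Echart and K. E. Lancaster, \emph{On cusp solutions to a prescribed mean curvature equation}, Pacific J. Math. 288 (2017), 47--54.

\bibitem{ElL} A. R. Elcrat and K. E. Lancaster, \emph{Boundary behavior of a nonparametric surface of prescribed mean curvature near a reentrant corner}, Trans. Amer. Math. Soc. 297 (1986), 645--650.

\bibitem{EL1} M. Entekhabi and K. E. Lancaster, \emph{Radial limits of bounded nonparametric prescribed mean curvature surfaces}, Pacific J. Math. 283 (2016), 341--351; arXiv:1510.05288.

\bibitem{EL2} M. Entekhabi and K. E. Lancaster, \emph{Boundary continuity of nonparametric prescribed mean curvature surfaces}, arXiv:1901.09920.

\bibitem{EL3} M. Entekhabi and K. E. Lancaster, \emph{Radial limits of nonparametric PMC surfaces with intermediate boundary curvature}, Taiwanese J. Math. (2021); arXiv:1909.04741.

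\bibitem{Finn} R. Finn, \emph{Remarks relevant to minimal surfaces, and to surfaces of prescribed mean curvature}, J. Analyse Math. 14 (1965), 139--160.

\bibitem{Ger} C. Gerhardt, \emph{Existence, regularity, and boundary behaviour of generalized surfaces of prescribed mean curvature}, Math. Z. 139 (1974), 173--198.

\bibitem{Giu} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, Boston, 1984.

\bibitem{JS} H. Jenkins and J. Serrin, \emph{Variational problems of minimal surface type II}, Arch. Rational Mech. Anal. 21 (1966), 321--342.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Local estimates for gradients of solutions of non-uniformly elliptic and parabolic equations}, Comm. Pure Appl. Math. 23 (1970), 677--703.

\bibitem{Lan85} K. E. Lancaster, \emph{Boundary behavior of a non-parametric minimal surface in $\R^3$ at a non-convex point}, Analysis 5 (1985), 61--69.

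\bibitem{Lan87} K. E. Lancaster, \emph{Boundary behavior of nonparametric minimal surfaces---some theorems and conjectures}, in Variational Methods for Free Surface Interfaces, Springer, New York, 1987.

\bibitem{Lan89} K. E. Lancaster, \emph{Existence and nonexistence of radial limits of minimal surfaces}, Proc. Amer. Math. Soc. 106 (1989), 757--762.

\bibitem{LS1} K. E. Lancaster and D. Siegel, \emph{Existence and behavior of the radial limits of a bounded capillary surface at a corner}, Pacific J. Math. 176 (1996), 165--194.

\bibitem{LS2} K. E. Lancaster and D. Siegel, \emph{Behavior of a bounded non-parametric $H$-surface near a reentrant corner}, Z. Anal. Anwend. 15 (1996), 819--850.

\bibitem{Sim} L. Simon, \emph{Boundary behaviour of solutions of the non-parametric least area problem}, Bull. Austral. Math. Soc. 26 (1982), 17--27.

\bibitem{Wil} G. H. Williams, \emph{Solutions of the minimal surface equation---continuous and discontinuous at the boundary}, Comm. Partial Differential Equations 11 (1986), 1439--1457.

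\end{thebibliography}

\end{document}
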